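\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\Prob{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\abs[1]{\lvert #1\rvert}
\DeclareMathOperator\ord{ord}

\title{Half-factorial sets in cyclic groups\\ and intersecting families of divisors}
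\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Narkiewicz's problem of finding the largest size $\mu(n)$ of a half-factorial subset of $\Z/n\Z$. Plagne and Schmid showed that $\mu(n)$ has the same order of magnitude as the number $\tau(n)$ of divisors of~$n$. We give an asymptotic formula. Let $f(n)$ be the largest number of pairwise non-coprime divisors of~$n$, for which there is an explicit expression. As $\tau(n)\to\infty$, we always have $\mu(n)\geq(1-o(1))f(n)$, and we have $\mu(n)\sim f(n)$ if the prime factors of $n$ are not too large. This determines the least value of $\mu(n)$ asymptotically for every prime signature. For example, $\mu(n)\sim\tau(n)/2$ for primorials, so $\liminf\mu(n)/\tau(n)=1/2$. We also show that the formula can fail if the primes are unrestricted.
\end{abstract}

\tableofcontents

\section{Introduction}

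Abelian groups are written additively and all multisets are finite. Throughout, $n\geq2$ is an integer with prime factorisation $n=\prod_p p^{\alpha_p}$. We write $\tau(n)$ for the number of divisors, $\omega(n)$ for the number of distinct prime factors and $P(n)$ for the largest prime factor of~$n$. The multiset of the nonzero exponents $\alpha_p$ is the \emph{prime signature} of~$n$.

\subsection{Half-factorial sets}

A nonempty multiset of elements of a finite abelian group $G$ is a \emph{zero-sum sequence} if its sum is zero. It is \emph{minimal} if no proper submultiset is a zero-sum sequence.

\begin{definition}
A subset $G_0$ of $G$ is \textbf{half-factorial} if, for each zero-sum sequence with terms in~$G_0$, all partitions into minimal zero-sum sequences have the same number of parts. We denote the largest size of a half-factorial subset by $\mu(G)$, and we put $\mu(n):=\mu(\Z/n\Z)$.
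\end{definition}

\begin{remark}
The invariant comes from algebraic number theory. Take a ring of integers with class group~$G$, and count the non-associated elements of norm at most $x$ whose factorisations into irreducibles all have the same length. Up to a power of $\log\log x$, this number has order of magnitude $x(\log x)^{-1+\mu(G)/\abs G}$, see \cite[Chapter~9]{GHK06}.
\end{remark}

\begin{question}[Narkiewicz \cite{Nar79}]\label{que:main}
What is the value of $\mu(G)$?
\end{question}

We refer to \cite{GG98,RS07} and the survey \cite{Sch05} for partial answers. The question has remained open even for cyclic groups, as pointed out in \cite[Introduction]{GLTZ19}. For these groups, the order of magnitude is known.

\begin{theorem}[Plagne--Schmid \cite{PS05}]\label{thm:PS}
We have $\tau(n)/2\leq\mu(n)\leq\tau(n)$.
\end{theorem}

We go beyond Theorem~\ref{thm:PS}, which our proofs do not use, in three ways:
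\begin{enumerate}
\item We raise the lower bound to an explicit function of the prime signature (Theorem~\ref{thm:intro lower}).
\item We prove a matching upper bound when the prime factors are not too large (Theorem~\ref{thm:intro main}). Hence the new lower bound is asymptotically optimal for every signature.
\item We show that the signature alone does not determine $\mu(n)$, even asymptotically (Proposition~\ref{prop:intro large}).
\end{enumerate}
Our answer to Question~\ref{que:main} is asymptotic. We do not obtain an exact formula for $\mu(n)$, and for integers with very large prime factors we obtain only lower bounds.

\subsection{The asymptotic formula}

For a set $S$ of prime factors of~$n$, let $S^c$ be the set of the remaining prime factors. The number of divisors whose set of prime factors is exactly $S$ equals $\alpha_S:=\prod_{p\in S}\alpha_p$. Define
\[
f(n):=\frac12\sum_S\max(\alpha_S,\alpha_{S^c}).
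\]
Note that $\tau(n)/2\leq f(n)\leq\tau(n)$, and that $f(n)=\tau(n)/2$ for squarefree~$n$.

\begin{proposition}[Erd\H os--Sch\"onheim {\cite[Theorem~1]{ES70}}]\label{prop:ES}
The largest size of a set of divisors of $n$ in which no two elements are coprime is $f(n)$.
\end{proposition}

Our first result needs no assumption on the primes.

\begin{theorem}[Lemma~\ref{lem:splittable}, Proposition~\ref{prop:lower}]\label{thm:intro lower}
As $\tau(n)\to\infty$, we have $\mu(n)\geq(1-o(1))f(n)$.
\end{theorem}

The main result is that this bound is attained.

\begin{theorem}[Lemma~\ref{lem:splittable}, Propositions~\ref{prop:lower} and~\ref{prop:upper}]\label{thm:intro main}
Fix a positive real number~$\kappa$. As $\tau(n)\to\infty$ through integers satisfying
\begin{equation}\label{eqn:smooth}
\log P(n)\leq\kappa\,\omega(n)^{1/7},
\end{equation}
we have $\mu(n)=(1+o(1))f(n)$.
\end{theorem}

For a suitable absolute constant $\kappa$, inequality \eqref{eqn:smooth} holds whenever the prime factors of $n$ are the first $\omega(n)$ primes. This gives the following.

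\begin{corollary}
As $\tau(n)\to\infty$, the minimum of $\mu(n')$ over all $n'$ with the same prime signature as $n$ is $(1+o(1))f(n)$. In particular,
\[
\liminf_{\tau(n)\to\infty}\frac{\mu(n)}{\tau(n)}=\frac12.
\]
\end{corollary}

\begin{example}
Let $n_k$ be the product of the first $k$ primes. As $k\to\infty$, the ratio $\mu/\tau$ tends to $1/2$ along $n_k$, to $2/3$ along $2n_k$ and to $20/27$ along $30n_k$. By Lemma~\ref{lem:powerful}, it tends to $1$ along $k!$ and along $\operatorname{lcm}(1,\ldots,k)$.
\end{example}

Some restriction like \eqref{eqn:smooth} is necessary.

\begin{proposition}[Lemma~\ref{lem:splittable}, Proposition~\ref{prop:large}]\label{prop:intro large}
For every positive integer $m$, there are distinct primes $p,q$ not dividing $m$ such that $\mu(mpq)\geq\frac34\tau(mpq)$.
\end{proposition}

Thus $\mu(n)/\tau(n)$ has no limit as $\omega(n)\to\infty$ through squarefree integers.

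\begin{question}
Can $\mu(n)/\tau(n)$ tend to $1$ along squarefree integers with $\omega(n)\to\infty$?
\end{question}

\subsection{Overview of the paper}

Section~\ref{sec:relating} translates the problem into one about sums of unit fractions, where the obstruction to half-factoriality is called an integral bubble. Section~\ref{sec:lower} shows that a set of pairwise non-coprime divisors has no bubbles once a few elements are removed. Section~\ref{sec:construction} builds a bubble from two coprime divisors and a collection of further divisors that lie in one residue class. Section~\ref{sec:dense} proves a lemma on dense families of sets, and Section~\ref{sec:upper} uses it to find such a collection in every set of substantially more than $f(n)$ divisors. Section~\ref{sec:large} treats large primes.

\section{From half-factorial sets to unit fractions}\label{sec:relating}

Here we recall the standard reduction to sets of divisors and record an estimate for~$f(n)$.

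\begin{definition}
Let $A$ be a finite set of positive integers. A \emph{multiset over $A$} is a multiset of fractions $1/a$ with $a\in A$. Its \emph{subsums} are the sums of its submultisets. It is a \textbf{bubble} if its sum is at least $2$ and none of its subsums equals~$1$. A bubble is \textbf{integral} if its sum is an integer. The set $A$ is \textbf{splittable} if there is no integral bubble over~$A$.
\end{definition}

Splittable sets were studied by Erd\H os and Zaks \cite{EZ90}. The term bubble is due to Muller and Paemurru \cite[Section~2]{MP25}, who phrase it in terms of the weights $\operatorname{lcm}(A)/a$. In their language, $A$ is splittable exactly when the $\operatorname{lcm}(A)$th Veronese subring of the polynomial ring with these weights is generated in degree one.

\begin{example}[{\cite[Remark~2.6]{Del75}}]
The sum $\frac12+\frac23+\frac45+\frac1{30}=2$, read as a multiset of eight unit fractions, is an integral bubble. So the set of all divisors of $30$ is not splittable.
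\end{example}

We use the criterion of Skula, \'Sliwa and Zaks (see \cite[Proposition~6.7.3]{GHK06}): a subset $G_0$ of a finite abelian group is half-factorial if and only if every minimal zero-sum sequence $g_1,\ldots,g_l$ with terms in $G_0$ satisfies $\sum_i1/\ord(g_i)=1$. The next lemma is a well-known consequence.

\begin{lemma}\label{lem:splittable}
The largest size of a splittable set of divisors of $n$ is $\mu(n)$.
\end{lemma}

\begin{proof}
Identify $\Z/n\Z$ with $\frac1n\Z/\Z$. By the criterion, a set $A$ of divisors is splittable if and only if $\{1/a+\Z\mid a\in A\}$ is half-factorial.

Now let $G_0$ be any half-factorial set, and let $H$ be the subgroup it generates. Suppose that $\sum_gm_gg=0$ with integers~$m_g$. Adding multiples of $\ord(g)$ to the $m_g$ makes them nonnegative, so the criterion gives $\sum_gm_g/\ord(g)\in\Z$. Hence $g\mapsto1/\ord(g)$ extends to a homomorphism $H\to\frac1n\Z/\Z$. The order of its image is the least common multiple of the numbers $\ord(g)$. This equals $\abs H$ because $H$ is cyclic, so the homomorphism is injective. It follows that $\{\ord(g)\mid g\in G_0\}$ is a splittable set of size~$\abs{G_0}$.
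\end{proof}

\begin{lemma}\label{lem:powerful}
Let $n^*$ be the product of the prime powers $p^{\alpha_p}$ with $\alpha_p\geq2$. Then,
\[
\tau(n)-f(n)\leq\tau(n)\,\tau(n^*)^{-1/20}.
\]
\end{lemma}

\begin{proof}
Since $\tau(n)=\sum_S\alpha_S$, we have
\[
\tau(n)-f(n)=\frac12\sum_S\min(\alpha_S,\alpha_{S^c})\leq\prod_{p\mid n}2\sqrt{\alpha_p}=\tau(n)\prod_{p\mid n}\frac{2\sqrt{\alpha_p}}{\alpha_p+1}.
\]
The factors with $\alpha_p=1$ equal~$1$. For $\alpha\geq2$, the function $(\alpha+1)^{1.9}/\alpha$ is increasing and exceeds~$4$. Therefore, $2\sqrt\alpha/(\alpha+1)\leq(\alpha+1)^{-1/20}$.
\end{proof}

\section{Sets without bubbles}\label{sec:lower}

The aim of this section is Proposition~\ref{prop:lower}. We use one construction when some exponent is large and another when all exponents are small.

\subsection{One large common divisor}

The following argument of merging equal fractions is standard, compare \cite{LK89}.

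\begin{lemma}\label{lem:star}
Let $\omega:=\omega(n)$ and let $d\geq\omega^2$ be a divisor of~$n$. Then, there is no bubble over the set of those divisors of $n$ that are multiples of~$d$.
\end{lemma}

\begin{proof}
We first show that a multiset over the divisors of $n$ with no subsum $1$ has sum less than~$\omega^2$. For $a>1$, let $p(a)$ be the least prime factor of~$a$. As long as possible, replace $p(a)$ copies of $1/a$ by one copy of $p(a)/a$. The term $1/1$ never appears. Let $p_1<\cdots<p_\omega$ be the prime factors of~$n$. As $p_j\geq j+1$, the sum is at most
\[
\sum_{a\mid n,\ a>1}\frac{p(a)-1}{a}<\sum_{i=1}^\omega\prod_{j>i}\frac{p_j}{p_j-1}\leq\sum_{i=1}^\omega\frac{\omega+1}{i+1}\leq\omega^2.
\]

Now take a multiset with sum at least $2$ whose denominators are multiples of $d$ dividing~$n$. Multiplying all terms by $d$ gives a multiset over the divisors of $n$ with sum at least~$2d$. We can remove $d$ submultisets of sum $1$ from it, one after another. Their union gives a subsum $1$ of the original multiset.
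\end{proof}

\subsection{Large pairwise common divisors}

The numbers $\gcd(a,a')$ are the edge lengths of the lattice simplex with vertices $a\mathbf e_a$, where $a\in A$. The next two results are therefore related to Gubeladze's theorem that lattice polytopes with long edges are normal \cite{Gub12}. In our setting, many edges are allowed to be short.

\begin{lemma}\label{lem:tree}
Let $A$ be a set of at most $t$ positive integers. Assume that the graph on $A$ that joins $a$ and $a'$ when $\gcd(a,a')\geq D$ is connected. Consider a multiset over $A$ with sum~$M$, in which the copies of $1/a$ have total $m_a\geq\eta>0$ for every $a\in A$. Let $a_0\in A$ and $\sigma\in\frac1{a_0}\Z$, and put $\theta:=\sigma/M$. If
\[
\min(\theta,1-\theta)\,\eta\geq t/D,
\]
then $\sigma$ is a subsum.
\end{lemma}

\begin{proof}
Choose a spanning tree with root~$a_0$. Let $M_a$ be the sum of $m_b$ over $b=a$ and all descendants $b$ of~$a$. Put $\sigma_{a_0}:=\sigma=\theta M_{a_0}$. If $a$ has parent $a'$, choose a multiple $\sigma_a$ of $1/\gcd(a,a')$ with $\abs{\sigma_a-\theta M_a}\leq1/D$. Define
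\[
x_a:=\sigma_a-\sum_{b\text{ child of }a}\sigma_b.
\]
Then, $x_a\in\frac1a\Z$ and $\abs{x_a-\theta m_a}\leq t/D$, so $0\leq x_a\leq m_a$. Finally, $\sum_ax_a=\sigma$.
\end{proof}

\begin{proposition}\label{prop:intersecting}
Let $A$ be a set of $t$ positive integers, no two of which are coprime. Assume that among any three distinct elements of~$A$, some two have greatest common divisor at least $D:=110t^2$. Then, there is no bubble over~$A$.
\end{proposition}

\begin{proof}
Take a multiset over $A$ with sum at least~$2$. After deleting terms, we may assume that the sum is less than~$3$. Delete also all copies of $1/a$ whenever their total is less than $\eta:=1/(10t)$. The remaining sum is at least~$1.9$. Form the graph of Lemma~\ref{lem:tree} on the remaining denominators. By assumption, it has at most two components. Since $t/D=\eta/11$, the lemma applies to a component whenever $1/11\leq\theta\leq10/11$.

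If the terms of one component have sum at least $1.1$, then the lemma shows that $\sigma=1$ is a subsum. Otherwise, there are two components, each with sum between $0.8$ and~$1.1$. Choose one denominator from each and a prime $p$ dividing both. The numbers $\lfloor p/2\rfloor/p$ and $\lceil p/2\rceil/p$ lie in $[1/3,2/3]$. By the lemma, the first is a subsum of the first component and the second is a subsum of the second. They add up to~$1$.
\end{proof}

\begin{proposition}\label{prop:lower}
As $\tau(n)\to\infty$, there is a set of at least $f(n)-o(\tau(n))$ divisors of $n$ over which there is no bubble.
\end{proposition}

\begin{proof}
Put $\omega:=\omega(n)$, and let $\alpha=\alpha_p$ be the largest exponent. Note that $\tau(n)\leq(\alpha+1)^\omega$.

First, suppose that $\alpha+1>\omega^{1/40}$. Then, $\alpha\to\infty$, and $e:=\lceil2\log_2\omega\rceil$ is $O(\log\alpha)$. The multiples of $p^e$ make up a proportion $1-e/(\alpha+1)=1-o(1)$ of the divisors, and Lemma~\ref{lem:star} applies to them.

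Next, suppose that $\alpha+1\leq\omega^{1/40}$. Then, $\omega\to\infty$ and $\tau(n)\leq\omega^{\omega/40}$. By Proposition~\ref{prop:ES}, there are $f(n)$ pairwise non-coprime divisors. Delete those with fewer than $2\omega/5$ distinct prime factors. A uniformly random divisor is divisible by the prime factors of $n$ independently, each with probability at least~$1/2$. By Hoeffding's inequality, we have therefore deleted at most $\exp(-\omega/50)\tau(n)$ elements.

Among any three remaining divisors, some two share at least $\omega/15$ primes, by inclusion and exclusion. For large~$\omega$, their greatest common divisor is at least
\[
\lceil\omega/15\rceil!\geq110\,\omega^{\omega/20}\geq110\,\tau(n)^2.
\]
Proposition~\ref{prop:intersecting} finishes the proof.
\end{proof}

\section{Bubbles from a coprime pair}\label{sec:construction}

We now construct the bubbles needed for the upper bound. As in the examples of \cite[Section~8]{MP25}, multiplicities are prescribed one prime at a time, and the same congruences exclude a subsum~$1$. The additional ingredient is a modulus $Q$ that forces many terms with different denominators to stay together.

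\begin{proposition}\label{prop:bubble}
Let $a$, $b$ and $Q\geq2$ be pairwise coprime positive integers. Let $\Pi$ be a set of prime factors of~$a$, and let $a'$ be their product. Let $c_0$ and $c_p$, for $p\in\Pi$, be positive integers satisfying all of the following:
\begin{enumerate}
\item[\textup{(a)}] $c_0$ divides $b$, and $c_p/p$ is an integer dividing $b$ for every $p\in\Pi$,
\item[\textup{(b)}] $c_p\equiv c_0\pmod Q$ for every $p\in\Pi$,
\item[\textup{(c)}] $\sum_{p\in\Pi}(p-1)\leq Q$,
\item[\textup{(d)}] $c_0<a'$, and $c_p<a'$ for every $p\in\Pi$.
\end{enumerate}
Then, the set $\{a,b,Qc_0\}\cup\{Qc_p\mid p\in\Pi\}$ is not splittable.
\end{proposition}

\begin{proof}
For $p\in\Pi$, choose $x_p\in\{0,\ldots,p-1\}$ with $x_pa'/p\equiv Qc_p/p\pmod p$. Then, the reduced denominator of $x_p/(Qc_p)-1/a'$ is not divisible by~$p$. By (c), the integer $x_0:=Q-\sum_px_p$ is nonnegative. Take $x_i$ copies of $1/(Qc_i)$ for every $i\in\Pi\cup\{0\}$. We call these $Q$ terms the \emph{links}, and we denote their sum by~$s$.

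Consider any $j$ of the links, with sum~$s'$. The denominator of $Qs'$ is coprime to~$Q$, and (b) gives $Qs'\equiv jc_0^{-1}\pmod Q$. Hence
\begin{equation}\label{eqn:links}
\text{the reduced denominator of $s'$ is coprime to $Q$ if and only if $j\in\{0,Q\}$.}
\end{equation}
Together with (a), this shows that $s\in\frac1{a'b}\Z$. For $p\in\Pi$, the only links with a denominator divisible by $p$ are the copies of $1/(Qc_p)$. By the choice of the $x_p$, we obtain
\[
s=\frac1{a'}+\frac vb
\]
for some integer~$v$. As $s$ is a weighted average of the numbers $1/c_i$, condition (d) gives $1/a'<s\leq1$. Therefore, $0<v<b$.

Add $a-a/a'$ copies of $1/a$ and $b-v$ copies of $1/b$ to the links. The resulting multiset has sum~$2$. Suppose that some submultiset has sum~$1$. By \eqref{eqn:links}, it contains either all of the links or none of them. Replacing it by its complement if necessary, we get $i/a+i'/b=1$ with $0\leq i<a$ and $0\leq i'<b$. This is impossible for coprime $a$ and~$b$.
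\end{proof}

\begin{example}
Take $a=a'=30$, $b=11\cdot13\cdot19=2717$, $Q=7$ and $(c_0,c_2,c_3,c_5)=(19,26,33,5)$. Condition (d) fails for~$c_3$, but it is only needed for the inequality $s>1/a'$, which holds here. We obtain the integral bubble
\[
\frac{29}{30}+\frac{2573}{2717}+\frac2{133}+\frac1{182}+\frac2{231}+\frac2{35}=2.
\]
\end{example}

\section{Extensions in dense families}\label{sec:dense}

To apply Proposition~\ref{prop:bubble}, we need a divisor $c_p$ for almost every prime factor $p$ of~$a$, and these divisors must all be congruent modulo~$Q$. Proposition~\ref{prop:dense} provides them. It assumes nothing about the distribution of the primes modulo~$Q$. In place of such an assumption, we use an entropy increment argument. We write $H$ for the Shannon entropy and $\mathrm{KL}$ for the relative entropy, both with natural logarithms.

\begin{proposition}\label{prop:dense}
Let $\Omega$ be a set of size $N\geq2$, and put $t:=\lceil\log_2N\rceil$. Let $\Gamma$ be a finite abelian group, and let $\lambda\geq\max(1,\log\abs\Gamma)$. Let $\ell\colon\Omega\to\Gamma$ be a map, and write $\ell(S):=\sum_{p\in S}\ell(p)$ for $S\subseteq\Omega$. Let $\mathcal B$ be a family of at least $\delta2^N$ subsets of~$\Omega$, where $\delta>0$.

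Then, there are members $C_0\subseteq B$ of $\mathcal B$ and a set $U\subseteq\Omega$ with
\[
\abs U\leq2^{17}(t\lambda/\delta)^2
\]
such that for every $p\in\Omega\setminus(B\cup U)$, some $C_p\in\mathcal B$ satisfies $C_p\setminus B=\{p\}$ and $\ell(C_p)=\ell(C_0)$.
\end{proposition}

\begin{proof}
Put $\rho:=\delta^2/(2^{10}t\lambda)$. Let $Y$ be a uniformly random subset of~$\Omega$. Independently of~$Y$, let $R$ be a random subset that contains each element independently with probability~$\rho$. For $V\subseteq\Omega$, define
\[
Z_V:=\ell(Y\cap R\cap V),\qquad\pi_V(z):=\Prob(Z_V=z\mid Y\cap V).
\]
So $\pi_V$ is a probability distribution on $\Gamma$ that depends on $Y\cap V$. We say that $V$ \emph{absorbs} an element $p$ if
\[
\pi_V(Z_V+\ell(p))\geq\tfrac12\pi_V(Z_V).
\]
This event depends only on $Y\cap V$ and $R\cap V$.

\begin{claim}\label{cla:absorb}
Every set $\Omega'\subseteq\Omega$ has a subset $V$ with $\abs V\leq64\lambda/\rho$ that absorbs each $p\in\Omega'\setminus V$ with probability at least~$1/2$.
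\end{claim}

\begin{proof}
Define $h(V):=\E H(\pi_V)$, so that $0\leq h(V)\leq\lambda$. Suppose that $V$ absorbs some $p\notin V$ with probability less than~$1/2$. We show that $h(V\cup\{p\})\geq h(V)+\rho/64$. The claim then follows by starting from the empty set and adding such elements one at a time.

Write $\pi:=\pi_V$ and $\pi'(z):=\pi(z-\ell(p))$. Let $\Delta$ be the total variation distance between $\pi$ and~$\pi'$. Given $Y\cap V$, the probability that $p$ is not absorbed is at most
\[
2\sum_z\max\bigl(0,\,\pi(z)-\pi(z+\ell(p))\bigr)=2\Delta.
\]
Hence $\E\Delta>1/4$.

If $p\notin Y$, then $\pi_{V\cup\{p\}}=\pi$. If $p\in Y$, then $\pi_{V\cup\{p\}}=\nu:=(1-\rho)\pi+\rho\pi'$. Using $H(\pi')=H(\pi)$ and Pinsker's inequality, we find
\[
H(\nu)-H(\pi)=(1-\rho)\,\mathrm{KL}(\pi\,\|\,\nu)+\rho\,\mathrm{KL}(\pi'\,\|\,\nu)\geq2\rho(1-\rho)^2\Delta^2\geq\frac{\rho\Delta^2}2.
\]
The event $p\in Y$ has probability $1/2$ and is independent of $Y\cap V$. So $h$ increases by at least $\rho\,\E(\Delta^2)/4\geq\rho/64$.
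\end{proof}

Apply Claim~\ref{cla:absorb} $t$ times, each time to the complement of the sets already chosen. We obtain disjoint sets $V_1,\ldots,V_t$. Let $V$ be their union and let $W:=\Omega\setminus V$. Then,
\begin{equation}\label{eqn:V}
\abs V\leq2^{16}(t\lambda/\delta)^2\quad\text{and}\quad\rho^2\abs V\leq\delta^2/16.
\end{equation}
By independence, a given $p\in W$ is absorbed by none of the $V_i$ with probability at most $2^{-t}\leq1/N$.

Define $C:=Y\setminus(R\cap V)$. Let $\mathcal D$ be the family of all subsets of members of~$\mathcal B$.

\begin{claim}\label{cla:event}
With probability at least $\delta/2$, we have both $C\in\mathcal B$ and $Y\in\mathcal D$.
\end{claim}

\begin{proof}
The density of the distribution of $C$ with respect to the uniform distribution has second moment $(1+\rho^2)^{\abs V}$. By the Cauchy--Schwarz inequality and \eqref{eqn:V}, the total variation distance between the distributions of $C$ and $Y$ is at most $\frac12\sqrt{\exp(\delta^2/16)-1}\leq\delta/4$. Thus $\Prob(C\in\mathcal B)\geq3\delta/4$. Since $Y\in\mathcal D$ implies $C\in\mathcal D$, we also have
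\[
\Prob(C\in\mathcal B,\ Y\notin\mathcal D)\leq\Prob(C\in\mathcal D)-\Prob(Y\in\mathcal D)\leq\delta/4.\qedhere
\]
\end{proof}

Call an element $p\in W\setminus Y$ \emph{blocked} if $C\in\mathcal B$ and no $C'\in\mathcal B$ satisfies both $C'\setminus Y=\{p\}$ and $\ell(C')=\ell(C)$.

\begin{claim}\label{cla:blocked}
For every~$i$, the expected number of elements that are blocked and absorbed by $V_i$ is at most~$2$.
\end{claim}

\begin{proof}
Condition on $Y\cap V$ and on $R\cap(V\setminus V_i)$. This fixes $\pi:=\pi_{V_i}$. The set $Y\cap W$ is still uniformly distributed, and $Z_{V_i}$ is independent of it with distribution~$\pi$. Moreover,
\[
\ell(C)=\gamma+\ell(Y\cap W)-Z_{V_i}
\]
for a fixed $\gamma\in\Gamma$. Let $\mathcal T$ be the set of triples $(S,z,p)$ for which there is an outcome with $Y\cap W=S$ and $Z_{V_i}=z$ in which $p$ is blocked and absorbed by~$V_i$.

We show that the map
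\[
(S,z,p)\mapsto(S\cup\{p\},\,z+\ell(p))
\]
is injective on~$\mathcal T$. Suppose that two different triples $(S,z,p)$ and $(S',z',p')$ have the same image. Then, $p\neq p'$. Let $(Y,C)$ and $(Y',C')$ come from corresponding outcomes. Since $\ell(S)-z=\ell(S')-z'$, we have $\ell(C)=\ell(C')$. Furthermore,
\[
C'\cap V\subseteq Y'\cap V=Y\cap V\quad\text{and}\quad C'\cap W=S'=(S\cup\{p\})\setminus\{p'\},
\]
so $C'\setminus Y=\{p\}$. As $C'\in\mathcal B$, the element $p$ is not blocked in the first outcome, a contradiction.

By absorption and injectivity, the conditional expectation is at most
\[
\sum_{(S,z,p)\in\mathcal T}2^{-\abs W}\pi(z)\leq2\sum_{(S,z,p)\in\mathcal T}2^{-\abs W}\pi(z+\ell(p))\leq2.\qedhere
\]
\end{proof}

On average, at most one element of $W$ is absorbed by no~$V_i$. By Claim~\ref{cla:blocked}, the expected number of blocked elements is therefore at most $2t+1$. By Claim~\ref{cla:event}, there is an outcome with $C\in\mathcal B$, with $Y\in\mathcal D$ and with at most $(4t+2)/\delta$ blocked elements.

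Fix this outcome. Put $C_0:=C$, choose $B\in\mathcal B$ containing~$Y$, and let $U$ consist of $V$ and the blocked elements. The bound on $\abs U$ follows from \eqref{eqn:V}. An element $p\notin B\cup U$ lies in $W\setminus Y$ and is not blocked. So some $C_p\in\mathcal B$ satisfies $C_p\setminus Y=\{p\}$ and $\ell(C_p)=\ell(C_0)$. Since $Y\subseteq B$ and $p\notin B$, we have $C_p\setminus B=\{p\}$.
\end{proof}

\section{The upper bound}\label{sec:upper}

We combine the previous two sections with Sperner's theorem, which states that an antichain of subsets of an $N$-element set has at most $\binom N{\lfloor N/2\rfloor}=O(2^N/\sqrt N)$ members. For a set $X$ of primes, $[X]$ denotes the product of its elements.

\begin{proposition}\label{prop:upper}
Fix $\kappa,\varepsilon>0$. If $n$ satisfies \eqref{eqn:smooth} and $\tau(n)$ is large enough, then no set of at least $f(n)+\varepsilon\tau(n)$ divisors of $n$ is splittable.
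\end{proposition}

\begin{proof}
Let $A$ be such a set of divisors. Implied constants may depend on $\kappa$ and~$\varepsilon$. Put $P:=P(n)$. Lemma~\ref{lem:powerful} gives $\tau(n^*)\leq\varepsilon^{-20}$, so $n^*\leq P^{O(1)}$. Let $\Omega$ be the set of primes $p$ with $\alpha_p=1$, and let $N:=\abs\Omega$. Then, $\tau(n)=\tau(n^*)2^N$ and $N=\omega(n)-O(1)$. In particular, $N$ is large and $\log P=O(N^{1/7})$.

\medskip\noindent\textbf{Step 1: coprime pairs.}
The \emph{support} of a divisor is its set of prime factors. Let $E$ be the number of unordered pairs $\{S,S^c\}$ such that both $S$ and $S^c$ occur as supports of elements of~$A$. Every $\alpha_S$ is at most $\tau(n^*)$, so $\abs A\leq f(n)+E\tau(n^*)$. Hence $E\geq\varepsilon2^N$.

Each of these pairs gives coprime divisors $d,d'$ of $n^*$ and a set $X\subseteq\Omega$ such that
\begin{equation}\label{eqn:pair}
d[X]\in A\quad\text{and}\quad d'[\Omega\setminus X]\in A.
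\end{equation}
By symmetry, we can arrange that $[X]<[\Omega\setminus X]$. Different pairs give different triples $(d,d',X)$. So we can fix $d$ and $d'$ for which there are at least $\varepsilon^{41}2^N$ such sets~$X$.

We now use Erd\H os's argument for the Littlewood--Offord problem \cite{Erd45}. Adding a prime to $X$ decreases $\log[\Omega\setminus X]-\log[X]$ by at least $2\log2>1$. The sets $X$ for which this difference lies in a given interval of length $1$ therefore form an antichain. Consequently, it lies in $[0,N^{0.45}]$ for only $O(N^{-0.05}2^N)$ sets. Put $\beta:=\varepsilon^{41}/2$. We obtain a family $\mathcal F$ of at least $\beta2^N$ sets $X$ that satisfy \eqref{eqn:pair} and
\begin{equation}\label{eqn:gap}
\log[\Omega\setminus X]-\log[X]>N^{0.45}.
\end{equation}

\medskip\noindent\textbf{Step 2: the modulus.}
Fix a positive integer $M$, depending only on $\varepsilon$, with $4\binom M{\lfloor M/2\rfloor}\leq\beta2^M$. Let $T$ consist of the $M$ largest primes in~$\Omega$, and let $\Omega':=\Omega\setminus T$. For a proportion at least $\beta/2$ of the sets $B\subseteq\Omega'$, the family
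\[
\{S\subseteq T\mid S\cup B\in\mathcal F\}
\]
has more than $\beta2^{M-1}$ members. Such a family is not a union of two antichains, so it contains a chain of three sets. In particular, it contains sets $S_0\subset S_1$ with $\abs{S_1\setminus S_0}\geq2$.

There are at most $3^M$ choices for $(S_0,S_1)$. We can thus fix one for which
\[
\mathcal B:=\{B\subseteq\Omega'\mid S_0\cup B\in\mathcal F,\ S_1\cup B\in\mathcal F\}
\]
has at least $\delta2^{\abs{\Omega'}}$ members, where $\delta:=\beta3^{-M}/2$. Define $Q:=[S_1\setminus S_0]$.

\medskip\noindent\textbf{Step 3: the bubble.}
Apply Proposition~\ref{prop:dense} to $\Omega'$ and $\mathcal B$, with $\Gamma:=(\Z/Q\Z)^\times$, $\ell(p):=p\bmod Q$ and $\lambda:=M\log P$. We obtain sets $B$, $C_0$, $U$ and $C_p$, where
\[
\abs U=O\bigl((\log N)^2(\log P)^2\bigr).
\]
Put $X:=S_1\cup B$ and $\Pi:=\Omega'\setminus(B\cup U)$. Define
\[
a:=d'[\Omega\setminus X],\qquad b:=d[S_0\cup B],\qquad c_i:=d[S_0\cup C_i]\quad\text{for }i\in\Pi\cup\{0\}.
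\]
The integers $a$, $b$ and $Q$ are pairwise coprime, and the primes in $\Pi$ divide~$a$. By \eqref{eqn:pair} and the definition of~$\mathcal B$, the set $A$ contains $a$, $b$ and all the numbers $Qc_i=d[S_1\cup C_i]$.

It remains to check the conditions of Proposition~\ref{prop:bubble}. Conditions (a) and (b) hold by Proposition~\ref{prop:dense}. For (c), let $p'$ be the largest prime in~$\Omega'$. As $Q$ is a product of at least two primes greater than~$p'$, we have $\sum_{p\in\Pi}p\leq(p')^2<Q$. For (d), note that
\[
c_i\leq Pn^*[X]\quad\text{and}\quad a'=[\Pi]\geq[\Omega\setminus X]\,P^{-M-\abs U}.
\]
By \eqref{eqn:gap},
\[
\log\frac{a'}{c_i}\geq N^{0.45}-O\bigl((\log N)^2(\log P)^3\bigr)=N^{0.45}-O\bigl(N^{3/7}(\log N)^2\bigr),
\]
which is positive for large~$N$. Therefore, $A$ is not splittable.
\end{proof}

\section{Large prime factors}\label{sec:large}

Finally, we show that two suitably chosen large primes give a splittable set containing three quarters of all divisors.

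\begin{proposition}\label{prop:large}
For every positive integer~$m$, there are primes $p<q$ not dividing $m$ such that the $3\tau(m)$ divisors of $mpq$ that do not divide $m$ form a splittable set.
\end{proposition}

\begin{proof}
Put $K:=\tau(m)$ and $L:=mK$. A multiset over the divisors of $m$ with sum at least $K$ contains $d$ copies of $1/d$ for some~$d$. So a multiset over these divisors with sum $\xi$ contains more than $\xi-K$ disjoint submultisets of sum~$1$.

Choose a prime $p>20L^2$. There is an integer $u\in[p/4,3p/4]$ such that
\begin{equation}\label{eqn:generic}
uj\not\equiv i\pmod p\quad\text{for all }i,j\in\{1,\ldots,L\},
\end{equation}
because at most $L^2$ residues are excluded. By Dirichlet's theorem, there is a prime $q>2Lp$ with $uq\equiv-1\pmod p$. Then,
\begin{equation}\label{eqn:one}
\frac up+\frac vq+\frac1{pq}=1
\end{equation}
for an integer $v$ with $0\leq v\leq3q/4$.

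Suppose that there is an integral bubble. Its terms with denominators of the forms $pd$, $qd$ and $pqd$, where $d$ divides~$m$, have sums $\xi/p$, $\eta/q$ and $\zeta/(pq)$ with $\xi,\eta,\zeta\in\frac1m\Z$. The bubble contains disjoint \emph{blocks} of three kinds: more than $\xi-K$ blocks with sum $1/p$, more than $\eta-K$ with sum $1/q$, and more than $\zeta-K$ with sum $1/(pq)$. As no subsum equals~$1$, we have $\xi<p+K$ and $\eta<q+K$.

Assume first that $\zeta\geq q+K$, so that there are more than $q$ blocks of the third kind. All the blocks together have sum at least $2-3K/p>1$. Select blocks of the first two kinds as long as their sum stays at most~$1$. Either they run out, or their sum comes within $1/p$ of~$1$. In both cases, blocks of the third kind complete the sum to exactly~$1$, a contradiction.

Hence $\zeta/(pq)<2/p$. The sum of the bubble is then less than $2+(2K+2)/p<3$, so it equals~$2$. It follows that $\xi/p$ and $\eta/q$ both exceed $1-(K+2)/p$. Since $(2K+2)/p<1/4$, there are at least $u$ blocks of the first kind and at least $v$ of the second. By \eqref{eqn:one}, there is no block of the third kind, so $\zeta<K$.

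The integers $i:=m(\xi-p)$, $i':=m(\eta-q)$ and $j:=m\zeta\geq0$ are therefore all less than~$L$. Because the sum of the bubble is~$2$, they satisfy
\[
iq+i'p+j=0.
\]
If $i<0$, then the left-hand side is less than $-q+Lp+L<0$. If $i=0$, then $\xi/p=1$ is a subsum. So $0<i<L$. Multiplying the equation by $u$ gives $uj\equiv i\pmod p$. This forces $j\neq0$ and contradicts \eqref{eqn:generic}.
\end{proof}

\end{document}
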